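\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Lo}{\operatorname{Lo}}
\newcommand{\Hi}{\operatorname{Hi}}
\newcommand{\Mid}{\operatorname{Mid}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}

\title[Bicombings and finite index]{Bicombings and finite index: extensions, centralisers and finite subgroups}
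\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is bicombable if it has normal forms with the two-sided fellow traveller property. We show that a group with a bicombable subgroup of index two need not be bicombable, and that a bicombable group can have infinitely many conjugacy classes of finite subgroups. Both facts follow from an exact criterion. Let a finite group $Q$ act on a finite simplicial complex, and let $H$ be the Bestvina--Brady group of its barycentric subdivision. Then $H\rtimes Q$ is bicombable if and only if the fixed set of every subgroup of $Q$ is empty or contractible. In that case the normal forms can be chosen to have linear length.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

Many finiteness conditions cannot distinguish a group from its subgroups of finite index. Cain, Gray and Ru\v{s}kuc \cite{CGR} asked how much of this principle survives for semigroups, using the Green index of \cite{GR}, which agrees with the usual index on subgroups of groups. For automaticity they found that only half survives: the property descends to subsemigroups of finite Green index, but need not ascend to extensions \cite[Theorem~10.1 and Example~10.3]{CGR}. For groups automaticity passes in both directions \cite[Theorem~4.1.4]{Epstein}.

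The two-sided versions of automaticity are less well understood, even for groups. Their common geometric content is a \emph{bicombing}: a translation invariant choice of a path between any two elements, such that paths with nearby endpoints stay uniformly close when traversed simultaneously. Biautomatic groups, CAT(0) groups and the semihyperbolic groups of Alonso and Bridson \cite{AB} all have bicombings. These properties descend to subgroups of finite index. Whether two-sided fellow travelling ascends to finite extensions is an old problem; see \cite[\S4.1]{Epstein} for the biautomatic form and \cite{AB}, \cite[III.$\Gamma$.4]{BH} for the semihyperbolic form. Bridson \cite{Bridson} constructed combable groups that are not bicombable, and Petyt and Spriano \cite{PS} showed that hierarchical hyperbolicity does not ascend. The example in \cite{PS} is virtually abelian, and therefore bicombable.

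In this paper we prove that \emph{bicombability does not pass to finite extensions}. For every non-trivial finite group $Q$ we find a torsion-free group $H$, with a finite classifying space and a bicombing of linear length, such that a split extension $H\rtimes Q$ has no bicombing of any length. We also find a bicombable group with infinitely many conjugacy classes of finite subgroups, which is impossible for CAT(0) groups \cite[II.2.8]{BH}. We know of no earlier example of either phenomenon. Our paths are not claimed to be quasi-geodesics or to form a regular language, so the semihyperbolic and biautomatic forms of the problem are not settled here.

The groups themselves are not new. They are finite extensions of the groups of Bestvina and Brady \cite{BB}, and Leary and Nucinkis \cite{LN} discovered that such extensions can have badly behaved centralisers and infinitely many conjugacy classes of finite subgroups. That centralisers obstruct bicombings goes back to Gersten and Short \cite{GS,Short}. What is new is the existence theorem for bicombings, which shows that centralisers are the only obstruction in this family. In particular, the Bestvina--Brady group of the barycentric subdivision of \emph{any} finite contractible complex is bicombable. The closest earlier work concerns isoperimetric inequalities for Bestvina--Brady groups \cite{ABDDY,CGM}. As in \cite{BB,ABDDY}, we push objects from a cube complex into a level set, using scaled copies of the defining complex. The difficulty is to time the pushed paths so that they fellow travel synchronously when either endpoint moves.

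Section~\ref{sec_prelims} collects the background. In Section~\ref{sec_counting} we prove a counting lemma for the half-spaces separating two vertices, and in Section~\ref{sec_times} we use it to assign a stable crossing time to each half-space. Section~\ref{sec_window} contains the main technical result, the Window Lemma. The bicombing is built in Section~\ref{sec_building}, where we prove the criterion (Theorem~\ref{thm_main}). It is applied to finite extensions in Section~\ref{sec_extensions} and to finite subgroups in Section~\ref{sec_subgroups}.

\section{Preliminaries}
\label{sec_prelims}

\begin{definition}
Let $G$ be a finitely generated group with a word metric $d$. A \emph{bicombing} of $G$ is a map $s:G\times G\times\mathbb{N}\to G$ such that, for some constant $\kappa$:
\begin{enumerate}[(i)]
\item $s(gx,gy,t)=g\,s(x,y,t)$;
\item $s(x,y,0)=x$, and $s(x,y,t)=y$ for all large $t$;
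\item $d(s(x,y,t),s(x',y',t'))\leq\kappa$ whenever $d(x,x')$, $d(y,y')$ and $|t-t'|$ are all at most $1$.
\end{enumerate}
It is \emph{linear} if, for some $\kappa$, we have $s(x,y,t)=y$ whenever $t\geq\kappa\,d(x,y)$. A group with a bicombing is \emph{bicombable}.
\end{definition}

Spelling each step as a word of fixed length, padded with the identity, gives the usual formulation by normal forms. A \emph{combing} is defined in the same way with $x=x'=1$ throughout. Groups with a combing are finitely presented and of type ${\rm FP}_\infty$ \cite{Alonso}. The next result is standard \cite{GS,Short,AB}; we recall the proof to show that no condition on lengths is needed.

\begin{proposition}
\label{prop_centraliser}
The centraliser $Z$ of a finite subset $F$ of a bicombable group is finitely presented and of type ${\rm FP}_\infty$.
\end{proposition}

\begin{proof}
Let $g\in Z$ and $p=s(1,g,t)$. For $c\in F$ we have $cp=s(c,gc,t)$, so $p^{-1}cp$ has length at most $\kappa\,d(1,c)$. The tuple $(p^{-1}cp)_{c\in F}$ determines the coset $Zp$. Hence only finitely many cosets occur, and $p$ lies within a bounded distance of $Z$. Moving each such $p$ to a nearest point of $Z$ shows that $Z$ is finitely generated and has a combing.
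\end{proof}

Throughout, $\Sigma$ is a non-empty finite simplicial complex and $Q$ is a finite group acting on it simplicially. We write $\cP$ for the set of non-empty simplices of $\Sigma$, ordered by inclusion, and put $m=|\cP|$. Every simplex counts as comparable with itself. The barycentric subdivision $L$ of $\Sigma$ is realised as the set of non-negative vectors $\xi\in\mathbb{R}^{\cP}$ with coordinate sum $1$ whose support is a chain. Define
\[
A=\lb\, \cP \mid uv=vu \text{ whenever } u\subset v\,\rb ,
\]
let $\phi:A\to\mathbb{Z}$ send each generator to $1$, and put
\[
H=H(\Sigma)=\ker\phi,\qquad G=G(\Sigma,Q)=H\rtimes Q .
\]
Let $Y$ be the universal cover of the Salvetti complex of $A$. This is a CAT(0) cube complex with vertex set $A$. Extend $\phi$ affinely over its cubes, and put $X=\phi^{-1}(0)\subseteq Y$. The group $G$ acts on $Y$ by $hq\cdot a=h\,q(a)$. It preserves $\phi$, and acts properly and cocompactly on $X$.

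\begin{proposition}[{\cite{BB}}]
\label{prop_BB}
The group $H(\Sigma)$ is finitely presented if and only if $\Sigma$ is simply connected, and is of type ${\rm FP}_\infty$ if and only if $\Sigma$ is acyclic. If $\Sigma$ is connected then $X$ is connected and $H$ is generated by the elements $u^{-1}v$ $(u,v\in\cP)$. If $\Sigma$ is contractible then so is $X$.
\end{proposition}

A non-empty set $S\subseteq\cP$ is \emph{good} if some simplex is comparable with all its members, and \emph{bad} otherwise. For good $S$, let $\St(S)$ be the subcomplex of $L$ spanned by all such simplices. The \emph{incomparability graph} of $S$ joins two members when they are incomparable.

\begin{lemma}
\label{lem_good}
\begin{enumerate}[(i)]
\item If the incomparability graph of $S$ is disconnected then $S$ is good.
\item If $S$ is good then $\St(S)$ is a cone. Its apex $z(S)$ can be chosen so that $z(qS)=qz(S)$ for all $q\in Q$.
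\end{enumerate}
\end{lemma}

\begin{proof}
A simplex comparable with every member of a component of the graph either contains them all or is contained in them all. Hence the components are linearly ordered by inclusion of their members. If there are at least two, let $z(S)$ be the union of the members of the lowest component. It is a simplex, it is comparable with every member of $S$, and it is comparable with every other vertex of $\St(S)$. If there is one component and $S$ is good, take $z(S)=\bigcup S$ if this is a simplex, and $z(S)=\bigcap S$ otherwise.
\end{proof}

We regard the \emph{half-spaces} of $Y$ as subsets of $A$. All edges entering a half-space $W$ have the same label $u^{\epsilon}$. We call $u\in\cP$ the \emph{type} of $W$, and write $\epsilon(W)=\epsilon\in\{\pm1\}$. We write $V<W$, and say that $V$ is \emph{below} $W$, if $V\supsetneq W$. Two half-spaces \emph{cross} unless one contains the other, or they are disjoint, or their union is $A$. For $x,y\in A$ put
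\[
\cH=\cH(x,y)=\{W : x\notin W,\ y\in W\}.
\]
This finite poset is the heap \cite{Viennot} of a reduced word for $x^{-1}y$, and has the following standard properties.

\begin{proposition}
\label{prop_heap}
\begin{enumerate}[(i)]
\item Half-spaces that cross have distinct comparable types.
\item Two members of $\cH$ are comparable or cross. If one covers the other in $\cH$, their types are equal or incomparable.
\item For each lower set $I\subseteq\cH$ there is a unique $a\in A$ with $\cH(x,a)=I$. It satisfies $\phi(a)=\phi(x)+\sum_{W\in I}\epsilon(W)$.
\item Replacing $y$ by an adjacent vertex adds or deletes one maximal element of $\cH$. Replacing $x$ by an adjacent vertex adds or deletes one minimal element.
\end{enumerate}
\end{proposition}

In particular, the members of $\cH$ of any one type form a chain. A subset $B\subseteq\cH$ is \emph{connected} if its comparability graph is connected, \emph{convex} if it contains everything between two of its members, and \emph{bad} if its set of types is bad. No half-space crosses every member of a bad set.

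\section{The Counting Lemma}
\label{sec_counting}

The results of this section concern a single poset $\cH=\cH(x,y)$. An \emph{entrance} of an upper set $Z\subseteq\cH$ is an element of $Z$ that covers an element outside $Z$. The lemma below has a dual for lower sets.

\begin{lemma}
\label{lem_entrance}
An upper set has at most $m$ entrances.
\end{lemma}

\begin{proof}
Suppose that $V_1<V_2$ are members of $Z$ of the same type, and that $V_2$ covers $V\notin Z$. By Proposition~\ref{prop_heap}(i),(ii), $V$ is comparable with $V_1$. Now $V<V_1$ contradicts covering, and $V>V_1$ contradicts $V\notin Z$. So there is at most one entrance of each type.
\end{proof}

\begin{lemma}[Counting Lemma]
\label{lem_counting}
There is a number $N$, depending only on $m$, with the following property. For each $V_0\in\cH$ there are at most $N$ elements $W$ for which some convex connected set $B\subseteq\cH$ contains $V_0$ and has $W$ as its only member of that type.
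\end{lemma}

\begin{proof}
It suffices to count the elements $W$ of a fixed type $w$. If $V_0$ has type $w$ then $W=V_0$, so suppose that it does not. Let $W_1<\dots<W_k$ be the members of $\cH$ of type $w$. For $V\in\cH$ of any other type put
\[
l(V)=|\{i:W_i<V\}|,\qquad r(V)=k-|\{i:W_i>V\}|,\qquad J(V)=[l(V),r(V)].
\]

We claim that each integer $g$ lies in at most $(m+1)^2$ distinct intervals $J(V)$. Let $g\in J(V)$, and suppose that $r(V)<k$. The upper set $Z$ of elements greater than or equal to $W_{g+1}$ contains $W_{r(V)+1}$ but not $V$. A saturated chain from $V$ to $W_{r(V)+1}$ therefore passes through an entrance $E$ of $Z$. Moreover $W_{r(V)+1}$ is the least element of type $w$ that is greater than or equal to $E$. By Lemma~\ref{lem_entrance}, $r(V)$ takes at most $m+1$ values. Dually so does $l(V)$, and the claim follows.

Given $B$ and $W$, take a shortest path $V_0,V_1,\dots,V_j=W$ in the comparability graph of $B$. It contains at most two elements of each type, so $j<2m$. No element of type $w$ lies strictly between consecutive terms. Indeed, by convexity such an element would be $W$, and the path could be shortened.

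If $V<V'$ are not of type $w$ and have no element of type $w$ between them, then
\[
l(V)\leq l(V')\leq r(V)\leq r(V').
\]
Thus for $i+1<j$ the interval $J(V_{i+1})$ contains an endpoint of $J(V_i)$. By the claim, $J(V_i)$ leaves at most $2(m+1)^2$ possibilities for $J(V_{i+1})$. So the number of possibilities for $J(V_{j-1})$ is bounded in terms of $m$. Finally, $W$ is $W_{l(V_{j-1})}$ or $W_{r(V_{j-1})+1}$.
\end{proof}

\begin{definition}
A \emph{witness} for $W\in\cH$ is a convex connected bad subset of $\cH$ having $W$ as its only member of that type.
\end{definition}

\begin{lemma}
\label{lem_witness}
Every convex connected bad set contains a witness for one of its members.
\end{lemma}

\begin{proof}
Let $B$ be a minimal convex connected bad subset; then $|B|\geq2$. The minimal and maximal elements of $B$ span a connected subgraph of its comparability graph. Let $W$ be a vertex whose removal leaves this subgraph connected. Every other non-extremal element of $B$ is comparable with both a minimal and a maximal element, so $B\setminus\{W\}$ is connected. It is also convex, and hence is not bad. Therefore the type of $W$ occurs only once in $B$.
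\end{proof}

\section{Weights and crossing times}
\label{sec_times}

A pair $(x,y)$ of elements of $A$ is \emph{admissible} if $|\phi(x)|\leq1$ and $|\phi(y)|\leq 1$. An \emph{elementary change} replaces $x$ or $y$ by an adjacent vertex, keeping the pair admissible. All pairs from now on are admissible. After a change, primes denote the new data.

A path in $X$ will follow a geodesic of $Y$ from $x$ to $y$, but it must slow down wherever that geodesic meets a bad set of half-spaces in quick succession at a large height. The weights defined next provide the delay. For a bad set $B\subseteq\cH$, let $\Lo(B)$ consist of the members of $\cH$ below all of $B$, let $\Hi(B)$ consist of those above all of $B$, and let $\Mid(B)\supseteq B$ consist of the rest. Put
\[
h(B)=\phi(x)+\sum_{V\in\Lo(B)}\epsilon(V),\qquad \val(B)=|h(B)|-2|\Mid(B)|.
\]
The \emph{weight} of $W\in\cH$ is
\[
\omega(W)=1+\max\bigl(\{0\}\cup\{\val(B): B\text{ is a witness for }W\}\bigr).
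\]
Half-spaces outside $\cH$ have weight $0$, and the weight of a set is the sum of the weights of its members.

\begin{lemma}
\label{lem_weights}
There is a constant $C_0$, depending only on $m$, such that every elementary change satisfies $\sum_W|\omega'(W)-\omega(W)|\leq C_0$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $\cH'=\cH\cup\{U\}$, where $U$ is maximal (if $y$ has changed) or minimal (if $x$ has changed).

First let $B\subseteq\cH'$ be a bad set containing $U$. If $U$ is minimal then $\Lo'(B)$ is empty, so $|h'(B)|\leq1$. If $U$ is maximal then $\Hi'(B)$ is empty, so $|h'(B)|\leq|\phi(y')|+|\Mid'(B)|$. In either case $\val'(B)\leq0$. Hence $\omega'(U)=1$, and witnesses containing $U$ have no effect on any weight.

Since $U$ is extremal, the remaining witnesses in $\cH'$ are exactly the witnesses in $\cH$. Let $Z$ be the set of members of $\cH$ that cross $U$. If a witness $B$ misses $Z$, then $U$ lies in $\Hi'(B)$ or $\Lo'(B)$, and $h(B)$ and $\Mid(B)$ are unchanged. In the second case this uses $\phi(x)=\phi(x')+\epsilon(U)$. If $B$ meets $Z$, then $\val(B)$ changes by at most $3$. So each weight changes by at most $3$, and $\omega(W)$ changes only if $W$ has a witness meeting $Z$.

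Suppose that $U$ is maximal, so that $Z$ is an upper set; the other case is dual. A witness $B$ meeting $Z$ is not contained in $Z$, because it is bad. Being connected and convex, it contains an entrance of $Z$. By Lemmas~\ref{lem_entrance} and~\ref{lem_counting}, at most $mN$ weights on $\cH$ change. Thus $C_0=3mN+1$ will do.
\end{proof}

Put $\Omega=\omega(\cH)$. For an \emph{arbitrary} half-space $W$, not necessarily in $\cH$, define
\begin{align*}
\lambda^-(W)&=\omega\{V\in\cH:V<W\}, \qquad \lambda^+(W)=\omega\{V\in\cH:V>W\},\\
e(W)&=\omega\{V\in\cH: V\cap W=\varnothing\text{ or }V\cup W=A\},
\end{align*}
and define its \emph{crossing time} by
\begin{equation}
\label{eq_time}
\Theta(W)=\tfrac12\bigl(\Omega+\lambda^-(W)-\lambda^+(W)\bigr).
\end{equation}
If $W<W'$ then
\begin{equation}
\label{eq_nested}
2\bigl(\Theta(W')-\Theta(W)\bigr)=\bigl(\lambda^-(W')-\lambda^-(W)\bigr)+\bigl(\lambda^+(W)-\lambda^+(W')\bigr),
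\end{equation}
and both brackets on the right are non-negative. For $W\in\cH$ we have $e(W)=0$ and $0<\Theta(W)<\Omega$. By \eqref{eq_nested}, the times of distinct comparable members of $\cH$ differ by at least $1$. Consequently
\begin{equation}
\label{eq_rate}
\text{at most $m(\ell+1)$ members of $\cH$ have times in an interval of length $\ell$.}
\end{equation}

For $t\geq0$ the set $I(t)=\{W\in\cH:\Theta(W)\leq t\}$ is a lower set. Let $a(t)$ be the corresponding vertex, and put $h(t)=\phi(a(t))$. Thus $a(0)=x$, and $a(t)=y$ for $t\geq\Omega$.

We next measure how close a half-space is to being crossed at time $t$, or to separating $a(t)$ from its counterpart for a nearby pair. Writing $c_+=\max(c,0)$, put
\[
\alpha_t(W)=\max\Bigl\{e(W),\ \min\bigl((t-\Theta(W))_+,\lambda^+(W)\bigr),\ \min\bigl((\Theta(W)-t)_+,\lambda^-(W)\bigr)\Bigr\},
\]
and for $u\in\cP$ let $\delta_u(t)$ be the infimum of $\alpha_t(W)$ over all half-spaces $W$ of type $u$.

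Two triples $(x,y,t)$ and $(x',y',t')$ are \emph{neighbours} if they differ by an elementary change with $t=t'$, or if the pairs agree and $|t-t'|\leq1$.

\begin{lemma}
\label{lem_stable}
There is a constant $C_1$, depending only on $m$, such that for neighbouring triples:
\begin{enumerate}[(i)]
\item $|\delta_u(t)-\delta'_u(t')|\leq C_1$ for all $u\in\cP$;
\item $a(t)^{-1}a'(t')$ is a product of at most $C_1$ letters $u^{\pm1}$, each with $\delta_u(t)\leq C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_weights}, each of $\lambda^\pm(W)$, $e(W)$ and $\Theta(W)$ changes by at most $C_0$, for every half-space $W$. This proves (i).

For (ii), consider the hyperplanes separating $a(t)$ from $a'(t')$. If one bounds a member $W$ of $\cH\cap\cH'$, then exactly one of $\Theta(W)\leq t$ and $\Theta'(W)\leq t'$ holds. So $\alpha_t(W)\leq|\Theta(W)-t|\leq C_0$, and by \eqref{eq_rate} there are boundedly many such $W$.

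The only other candidate bounds the half-space $U$ added or deleted by an elementary change. In view of (i) we may assume that $\cH'=\cH\cup\{U\}$, and it suffices to show that $\alpha'_t(U)=0$. If $y$ has changed, then $a(t)\notin U$, so $a'(t)\in U$ and $\Theta'(U)\leq t$. Also no member of $\cH'$ is above $U$. If $x$ has changed, then $a(t)\in U$, so $\Theta'(U)>t$, and no member of $\cH'$ is below $U$. In both cases all three terms defining $\alpha'_t(U)$ vanish.
\end{proof}

\section{The Window Lemma}
\label{sec_window}

We now show that, at a large height, the types that are nearly active at a given time always form a good set.

\begin{lemma}[Window Lemma]
\label{lem_window}
If $r\geq1$ and $|h(t)|>20m^2r$, then $S=\{u\in\cP:\delta_u(t)<r\}$ is empty or good.
\end{lemma}

\begin{proof}
Suppose that $S$ is bad. By Lemma~\ref{lem_good}(i) its incomparability graph is connected. For each $u\in S$ choose a half-space $W_u$ of type $u$ with $\alpha_t(W_u)<r$. If $u,v\in S$ are incomparable then $W_u$ and $W_v$ do not cross. Call $W_u$ \emph{punctual} if $|\Theta(W_u)-t|\leq r$.

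\smallskip
\emph{Case 1: every $W_u$ is punctual and belongs to $\cH$.}
Let $B_0$ be the convex hull in $\cH$ of the $W_u$. It is connected and bad. An element $V\in\Mid(B_0)$ is not below all the $W_u$, is not above them all, and does not cross them all. Fix a spanning tree of the incomparability graph of $S$. Then $V$ stands in different relations to the two half-spaces $W<W'$ at the ends of some edge of this tree. Such a $V$ contributes to one of the brackets in \eqref{eq_nested}, whose sum is at most $4r$. Hence
\begin{equation}
\label{eq_mid}
|\Mid(B_0)|\leq\omega(\Mid(B_0))\leq4mr.
\end{equation}

By Lemma~\ref{lem_witness}, $B_0$ contains a witness $B$ for some element $W$, and $\Mid(B)\subseteq\Mid(B_0)$. Members of $\Lo(B_0)$ lie in $\Lo(B)$ and have times less than $t+r$. Members of $\Hi(B_0)$ lie outside $\Lo(B)$ and have times greater than $t-r$. So every element of the symmetric difference of $\Lo(B)$ and $I(t)$ lies in $\Mid(B_0)$ or has time within $r$ of $t$. By \eqref{eq_rate} and \eqref{eq_mid}, $|h(B)-h(t)|\leq7mr$. Therefore
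\[
\omega(W)>\val(B)\geq|h(t)|-15mr>4mr .
\]
Since $W\in\Mid(B_0)$, this contradicts \eqref{eq_mid}.

\smallskip
\emph{Case 2: some $W_u$ is not punctual or does not belong to $\cH$.}
We assume that $t\geq\Omega/2$. The argument for $t\leq\Omega/2$ is obtained by interchanging $\lambda^+$ with $\lambda^-$ and later times with earlier ones.

First, every $W_u$ satisfies
\begin{equation}
\label{eq_notlate}
\Theta(W_u)\leq t+r.
\end{equation}
Otherwise $\lambda^-(W_u)<r$, and \eqref{eq_time} gives the contradiction $\Theta(W_u)<t+r/2$. It follows that if $W_u$ is not punctual then $\lambda^+(W_u)<r$. If $W_u$ is punctual but not in $\cH$, then either $y\notin W_u$ and $\lambda^+(W_u)=0$, or $x\in W_u$ and $\lambda^-(W_u)=0$. In the latter case $\lambda^+(W_u)=\Omega-2\Theta(W_u)\leq2r$. Thus $\lambda^+(W_u)\leq2r$ for at least one $u\in S$.

Next we show that $\lambda^+(W_v)\leq\lambda^+(W_u)+4r$ whenever $u,v\in S$ are incomparable. This is clear if $W_v$ is not punctual. If it is punctual, there are four possibilities.
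\begin{itemize}
\item If $W_u<W_v$ then $\lambda^+(W_v)\leq\lambda^+(W_u)$.
\item If $W_v<W_u$ then the inequality follows from \eqref{eq_nested} and \eqref{eq_notlate}.
\item If $W_u\cap W_v=\varnothing$ then everything above $W_v$ is disjoint from $W_u$. So $\lambda^+(W_v)\leq e(W_u)<r$.
\item If $W_u\cup W_v=A$ then likewise $\lambda^-(W_v)\leq e(W_u)<r$. So \eqref{eq_time} gives $\lambda^+(W_v)\leq\Omega+r-2(t-r)\leq3r$.
\end{itemize}
By connectedness, $\lambda^+(W_u)\leq4mr$ for every $u\in S$.

Since $|\phi(y)|\leq1$, at least $|h(t)|-1$ members of $\cH$ have times greater than $t$. By \eqref{eq_rate}, more than $5m^2r$ of them have times greater than $t+r$. By \eqref{eq_nested} and \eqref{eq_notlate}, none of the latter contains any $W_u$. Hence at most $\lambda^+(W_u)+e(W_u)\leq5mr$ of them fail to cross a given $W_u$. So one of them crosses every $W_u$, which is impossible because $S$ is bad.
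\end{proof}

\section{Building a bicombing}
\label{sec_building}

Our aim in this section is the following criterion. The subgroup $R$ is allowed to be trivial, so the condition includes the contractibility of $\Sigma$.

\begin{theorem}
\label{thm_main}
Let a finite group $Q$ act on a non-empty finite simplicial complex $\Sigma$. The following are equivalent:
\begin{enumerate}[(i)]
\item $G(\Sigma,Q)$ is bicombable;
\item $G(\Sigma,Q)$ has a linear bicombing;
\item for every subgroup $R\leq Q$, the fixed set $L^R$ is empty or contractible.
\end{enumerate}
\end{theorem}

The proof is at the end of the section. We begin with the centralisers, whose description is due to Leary and Nucinkis \cite{LN}. Note that $L^R$ is the subcomplex of $L$ spanned by the $R$-invariant simplices of $\Sigma$. Proposition~\ref{prop_BB} holds, as proved in \cite{BB}, for any non-empty finite flag complex in place of $L$, and so applies to $L^R$.

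\begin{lemma}
\label{lem_fixed}
For $R\leq Q$, the fixed subgroup $A^R$ is generated by the vertices of $L^R$. Hence the centraliser of $R$ in $G$ contains the Bestvina--Brady group of $L^R$ as a subgroup of finite index.
\end{lemma}

\begin{proof}
If $a\in A^R$ then $R$ acts on the finite poset $\cH(1,a)$. For $q\in R$ and $W\in\cH(1,a)$, the types of $W$ and $qW$ have the same dimension, so $W$ and $qW$ are comparable. This forces $qW=W$. Thus every letter of a reduced word for $a$ is fixed by $R$. The centraliser meets $H$ in $H\cap A^R$.
\end{proof}

In the next three lemmas we assume condition (iii). We give $X$ its length metric $d_X$, and use the Euclidean norm on $\mathbb{R}^{\cP}$. The letter $C$ denotes constants depending only on $\Sigma$ and $Q$.

For $a\in A$ and a chain $\sigma\subseteq\cP$, the coset $a\lb\sigma\rb$ spans a flat in $Y$, which we identify with $\mathbb{R}^\sigma$ with origin $a$. For $\xi\in L$, let $\lb a,\xi\rb$ be the point with coordinates $-\phi(a)\xi$ in the flat given by $\sigma=\supp\xi$. This point lies in $X$, and equals $a$ when $a\in H$.

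\begin{lemma}
\label{lem_push}
\begin{enumerate}[(i)]
\item $d_X(\lb a,\xi\rb,\lb a,\xi'\rb)\leq C\,|\phi(a)|\,\|\xi-\xi'\|$.
\item If $\xi\in\St(\{u\})$ then $d_X(\lb a,\xi\rb,\lb au^{\pm1},\xi\rb)\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\xi\mapsto\lb a,\xi\rb$ scales each simplex of $L$ by $|\phi(a)|$. As $L$ is a finite connected complex, its length metric is bi-Lipschitz to the Euclidean one. This gives (i). In (ii) both points lie in the flat given by $\{u\}\cup\supp\xi$. They differ by the vector $\pm(u-\xi)$, along which $\phi$ is constant.
\end{proof}

Let $\cC$ be the cube complex of all $\mu\in[0,1]^{\cP}$ whose support is empty or good. Let $\partial\cC$ be the subcomplex on which some coordinate equals $1$. For $\mu\in\partial\cC$ put $S(\mu)=\{u:\mu_u=1\}$.

\begin{lemma}
\label{lem_psi}
There is a $Q$-equivariant Lipschitz map $\psi:\cC\times L\to L$ such that, for $\mu\in\partial\cC$, the point $\psi(\mu,\eta)$ is independent of $\eta$ and lies in $\St(S(\mu))$.
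\end{lemma}

\begin{proof}
We first define $\psi_0:\partial\cC\to L$ by induction on the dimension of a cube. On the interior of a cube, $S(\mu)$ is a fixed good set $S$. On the boundary it contains $S$, so the boundary has already been mapped into $\St(S)$. Send the centre of the cube to $z(S)$ and extend linearly along rays. By Lemma~\ref{lem_good}(ii) this gives an equivariant piecewise linear map with $\psi_0(\mu)\in\St(S(\mu))$.

Next, there is an equivariant piecewise linear map $\Pi:L\times L\times[0,1]\to L$ with
\[
\Pi(\xi,\eta,\tau)=\eta\quad(\tau\leq\tfrac12),\qquad \Pi(\xi,\eta,1)=\xi .
\]
To construct it, extend over one orbit of product cells at a time. The stabiliser $R$ of a cell fixes the cell pointwise, so $L^R$ is non-empty and therefore contractible. The boundary of the cell has already been mapped into $L^R$, so the map extends.

Finally put $\psi(\tau\mu,\eta)=\Pi(\psi_0(\mu),\eta,\tau)$ for $\mu\in\partial\cC$ and $\tau\in[0,1]$. Piecewise linear maps on compact polyhedra are Lipschitz, and $\psi(\cdot,\eta)$ is constant near the origin. So $\psi$ is Lipschitz.
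\end{proof}

For distinct $a,x\in A$, the CAT(0) geodesic from $a$ to $x$ starts in a cube at $a$. Take the absolute values of the coordinates of its initial vector, and rescale them to have sum $1$. This defines a point $\eta(a,x)\in L$, which is a Lipschitz function of the direction of the geodesic. Angles in $Y$ are at most their Euclidean comparison angles, and $\phi$ is Lipschitz on $Y$. Hence, for adjacent $x,x'$ with $|\phi(x)|,|\phi(x')|\leq1$, and for $|\phi(a)|\geq2$,
\begin{equation}
\label{eq_eta}
\|\eta(a,x)-\eta(a,x')\|\leq C/|\phi(a)|.
\end{equation}

We can now define the paths. Given an admissible pair $(x,y)$ and $t\geq0$, put $\rho=|h(t)|/(21m^2)$. If $\rho\geq1$, let
\[
\mu_u(t)=\bigl(1-\delta_u(t)/\rho\bigr)_+\quad(u\in\cP),\qquad \xi(t)=\psi\bigl(\mu(t),\eta(a(t),x)\bigr).
\]
This makes sense because $\mu(t)\in\cC$, by the Window Lemma with $r=\rho$. If $\rho<1$, let $\xi(t)$ be a point of $L$ chosen once and for all. Put
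\[
f(x,y,t)=\lb a(t),\xi(t)\rb\in X.
\]

\begin{lemma}
\label{lem_fellow}
Neighbouring triples satisfy $d_X(f(x,y,t),f(x',y',t'))\leq C$.
\end{lemma}

\begin{proof}
We suppress $t$ and $t'$ from the notation. Write $a^{-1}a'$ as in Lemma~\ref{lem_stable}(ii), and let $S$ be the set of generators that occur. In particular $|h-h'|\leq C_1$. If $|h|$ is at most any fixed constant, the result follows by applying the two parts of Lemma~\ref{lem_push} alternately, one letter at a time. We may therefore assume that $\rho,\rho'>C_1+1$. Lemma~\ref{lem_stable}(i) then gives $\|\mu-\mu'\|\leq C/|h|$.

If $S$ is empty then $a=a'$. By \eqref{eq_eta} and Lemma~\ref{lem_psi}, $\|\xi-\xi'\|\leq C/|h|$, and Lemma~\ref{lem_push}(i) applies.

Otherwise $\mu_u\geq1-C_1/\rho>0$ for each $u\in S$. Raise these coordinates to $1$, to obtain a point $\tilde\mu\in\partial\cC$ within $C/|h|$ of both $\mu$ and $\mu'$. The point $\tilde\xi=\psi(\tilde\mu,\eta)$ does not depend on $\eta$. Hence it is within $C/|h|$ of both $\xi$ and $\xi'$. It also lies in $\St(S)$. By Lemma~\ref{lem_push}, consecutive terms of
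\[
\lb a,\xi\rb,\quad\lb a,\tilde\xi\rb,\quad\lb a',\tilde\xi\rb,\quad\lb a',\xi'\rb
\]
are a bounded distance apart.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Clearly (ii) implies (i). Suppose that (i) holds and that $L^R$ is non-empty. By Proposition~\ref{prop_centraliser} and Lemma~\ref{lem_fixed}, the Bestvina--Brady group of $L^R$ is finitely presented and of type ${\rm FP}_\infty$. So $L^R$ is simply connected and acyclic, and hence contractible. This proves (iii).

Now assume (iii). Generate $G$ by $Q$ and the elements $u^{-1}v$, and write $\bar g=g\cdot1\in H$. The map $g\mapsto\bar g$ is a quasi-isometry from $G$ to $X$. Multiplying $g$ on the right by a generator either fixes $\bar g$ or moves it along two edges of $Y$, through a vertex of height $-1$. Since $\Omega=0$ for the pair $(x,x)$, Lemma~\ref{lem_weights} shows that the pair $(\bar g_1,\bar g_2)$ has $\Omega\leq2C_0\,d(g_1,g_2)$.

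Every step in the definition of $f$ commutes with the action of $G$, except for the choice of $\xi(t)$ when $\rho<1$. By Lemma~\ref{lem_push}(i), it follows that $g\cdot f(x,y,t)$ is within a bounded distance of $f(g\cdot x,g\cdot y,t)$.

Put $s(1,g,0)=1$, and $s(1,g,t)=g$ for $t\geq2C_0\,d(1,g)$. For the remaining $t\in\mathbb{N}$, let $s(1,g,t)$ be an element whose image in $X$ is nearest to $f(1,\bar g,t)$. Extend $s$ by $s(g_1,g_2,t)=g_1s(1,g_1^{-1}g_2,t)$. Then the image of $s(g_1,g_2,t)$ in $X$ is always within a bounded distance of $f(\bar g_1,\bar g_2,t)$. By Lemma~\ref{lem_fellow}, $s$ is a linear bicombing.
\end{proof}

Taking $Q$ to be trivial, and recalling that combable groups are finitely presented and of type ${\rm FP}_\infty$, we obtain:

\begin{corollary}
\label{cor_BB}
The group $H(\Sigma)$ is combable if and only if $\Sigma$ is contractible, and in that case it has a linear bicombing.
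\end{corollary}

\section{Finite extensions}
\label{sec_extensions}

Both of our applications use the following classical complex.

\begin{example}[{\cite{FR}}]
\label{ex_spine}
Start with the complete graph on $\{1,\dots,5\}$. The twelve $5$-cycles in one conjugacy class of the alternating group $A_5$ determine six circuits in this graph. Attach a pentagon along each. The result $D$ is the $2$-skeleton of the Poincar\'e dodecahedral space. It is acyclic, its fundamental group has order $120$, and $A_5$ acts on it without a fixed point. We triangulate $D$ equivariantly.
\end{example}

\begin{theorem}
\label{thm_extension}
For every non-trivial finite group $Q$ there is a group $H$, with an action of $Q$, such that:
\begin{enumerate}[(i)]
\item $H$ has a linear bicombing and a finite $3$-dimensional classifying space;
\item for every non-trivial $R\leq Q$, the centraliser of $R$ in $H\rtimes R$ is not finitely presented, and $H\rtimes R$ is not bicombable.
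\end{enumerate}
In particular, a group with a bicombable subgroup of index two need not be bicombable.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the join of $D$ with the discrete set $Q$. The group $Q$ acts trivially on $D$ and by left translation on itself. The complex $\Sigma$ is homotopy equivalent to a wedge of copies of the suspension of $D$. That suspension is simply connected and acyclic, so $\Sigma$ is contractible. By Corollary~\ref{cor_BB}, $H=H(\Sigma)$ has a linear bicombing. It acts freely and cocompactly on the contractible $3$-dimensional complex $X$, which proves (i).

The fixed set of any non-trivial $R\leq Q$ is $D$, which is not simply connected. So (ii) follows from Lemma~\ref{lem_fixed} and Propositions~\ref{prop_BB} and~\ref{prop_centraliser}.
\end{proof}

Torsion in the extension is not the cause of this failure.

\begin{corollary}
There is a torsion-free group that is not bicombable but has a subgroup of index two with a linear bicombing.
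\end{corollary}

\begin{proof}
Take $H$ from Theorem~\ref{thm_extension} with $Q=\lb q\rb$ of order two. Form $H\rtimes\mathbb{Z}$, where a generator of $\mathbb{Z}$ acts as $q$. The subgroup $H\times2\mathbb{Z}$ has a linear bicombing, obtained by running bicombings of the two factors simultaneously. The centraliser of the generator is $H^Q\times\mathbb{Z}$, which is not finitely presented.
\end{proof}

\begin{remark}
In the language of \cite{CGR}, the subgroup $H$ has Green index $|Q|$ in $H\rtimes Q$, and all its relative Sch\"utzenberger groups are isomorphic to $H$. So bicombability can fail to ascend even when the subsemigroup and all the relative Sch\"utzenberger groups are bicombable, and the extension is itself a group.
\end{remark}

\section{Finite subgroups}
\label{sec_subgroups}

Theorem~\ref{thm_main} allows fixed sets to be empty. This gives bicombable groups among the examples of Leary and Nucinkis, whose argument we follow in the last paragraph of the next proof.

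\begin{theorem}
\label{thm_finite}
There is a virtually torsion-free group with a linear bicombing that contains infinitely many conjugacy classes of subgroups isomorphic to $A_5$.
\end{theorem}

\begin{proof}
Let $Q=A_5$ act on $D$ as in Example~\ref{ex_spine}, and let $R$ be a non-trivial proper subgroup. Then $R$ is soluble, so it has a non-trivial normal $p$-subgroup $K$ for some prime $p$. The stabiliser of each pentagon acts faithfully on it, so $D^K$ has dimension at most $1$. By Smith theory \cite[Chapter~III]{Bredon}, $D^K$ is non-empty and acyclic modulo $p$. Hence it is a tree. The finite group $R$ acts on this tree, so $D^R$ is also a non-empty tree.

Let $\Sigma=D*D$, with the diagonal action. This join is simply connected and acyclic, so it is contractible. The fixed set of a non-trivial proper subgroup is a join of two trees, and the fixed set of $Q$ is empty. By Theorem~\ref{thm_main}, $G=G(\Sigma,Q)$ has a linear bicombing.

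For $a\in A$, the conjugate $aQa^{-1}\leq A\rtimes Q$ consists of the elements $a\,q(a)^{-1}q$, and so lies in $G$. By Lemma~\ref{lem_fixed} the group $A^Q$ is trivial, so $a$ is the only vertex of $Y$ fixed by $aQa^{-1}$. Since $G$ preserves $\phi$, subgroups arising from different values of $\phi(a)$ are not conjugate in $G$.
\end{proof}

The paths constructed above may pause, and may retrace their steps inside a scaled copy of $L$. We also have no reason to expect them to form a regular language. An affirmative answer to either part of the following question would carry Theorem~\ref{thm_extension} over to the corresponding smaller class of groups.

\begin{question}
Is there a finite contractible complex $\Sigma$, admitting a finite group of automorphisms whose fixed set is neither empty nor contractible, such that $H(\Sigma)$ is (i) semihyperbolic, or (ii) biautomatic?
\end{question}

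\begin{thebibliography}{99}

\bibitem{ABDDY} A.~Abrams, N.~Brady, P.~Dani, M.~Duchin and R.~Young.
Pushing fillings in right-angled Artin groups.
\emph{J. London Math. Soc.} 87 (2013), 663--688.

\bibitem{Alonso} J.~M. Alonso.
Combings of groups.
In \emph{Algorithms and Classification in Combinatorial Group Theory}, MSRI Publ. 23, Springer, 1992, 165--178.

\bibitem{AB} J.~M. Alonso and M.~R. Bridson.
Semihyperbolic groups.
\emph{Proc. London Math. Soc.} 70 (1995), 56--114.

\bibitem{BB} M.~Bestvina and N.~Brady.
Morse theory and finiteness properties of groups.
\emph{Invent. Math.} 129 (1997), 445--470.

\bibitem{Bredon} G.~E. Bredon.
\emph{Introduction to Compact Transformation Groups}.
Academic Press, 1972.

\bibitem{Bridson} M.~R. Bridson.
Combings of groups and the grammar of reparameterization.
\emph{Comment. Math. Helv.} 78 (2003), 752--771.

\bibitem{BH} M.~R. Bridson and A.~Haefliger.
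\emph{Metric Spaces of Non-Positive Curvature}.
Springer, 1999.

\bibitem{CGR} A.~J. Cain, R.~Gray and N.~Ru\v{s}kuc.
Green index in semigroups: generators, presentations and automatic structures.
arXiv:0912.1266.

\bibitem{CGM} Y.-C. Chang, J.~Garc\'ia-Mej\'ia and M.~Migliorini.
Complete classification of the Dehn functions of Bestvina--Brady groups.
Preprint, 2025.

\bibitem{Epstein} D.~B.~A. Epstein, J.~W. Cannon, D.~F. Holt, S.~V.~F. Levy, M.~S. Paterson and W.~P. Thurston.
\emph{Word Processing in Groups}.
Jones and Bartlett, 1992.

\bibitem{FR} E.~E. Floyd and R.~W. Richardson.
An action of a finite group on an $n$-cell without stationary points.
\emph{Bull. Amer. Math. Soc.} 65 (1959), 73--76.

\bibitem{GS} S.~M. Gersten and H.~B. Short.
Rational subgroups of biautomatic groups.
\emph{Ann. of Math.} 134 (1991), 125--158.

\bibitem{GR} R.~Gray and N.~Ru\v{s}kuc.
Green index and finiteness conditions for semigroups.
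\emph{J. Algebra} 320 (2008), 3145--3164.

\bibitem{LN} I.~J. Leary and B.~E.~A. Nucinkis.
Some groups of type VF.
\emph{Invent. Math.} 151 (2003), 135--165.

\bibitem{PS} H.~Petyt and D.~Spriano.
Unbounded domains in hierarchically hyperbolic groups.
arXiv:2007.12535.

\bibitem{Short} H.~Short.
Groups and combings.
Preprint, ENS Lyon, 1990.

\bibitem{Viennot} G.~X. Viennot.
Heaps of pieces, I: basic definitions and combinatorial lemmas.
In \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234, Springer, 1986, 321--350.

\end{thebibliography}

\end{document}
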